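# A short proof of the sharp energy bounds on the discrete cube

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of the sharp bounds for the higher energies and the $k$-additive energies of subsets of $\{0,1\}^d$, for every integer $k\ge2$. Both bounds reduce to two-point inequalities, which we prove by comparing first derivatives along a hyperbola. For the higher energies this takes one line. For the additive energies, differentiation lowers $k$ by one, and an induction on $k$ finishes the proof.

## 1. The theorem and its earlier proofs

For a finite set $A\subset\mathbb Z^d$, let $\widetilde E_k(A)$ be the number of tuples $(a_1,\dots,a_{2k})\in A^{2k}$ with
$$a_1-a_2=a_3-a_4=\dots=a_{2k-1}-a_{2k},$$
and let $E_k(A)$ be the number of such tuples with
$$a_1+\dots+a_k=a_{k+1}+\dots+a_{2k}.$$
Put $q_k=\log_2(2^k+2)$ and $p_k=\log_2\binom{2k}{k}$.

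**Theorem.** *Let $k\ge2$ and $d\ge0$ be integers, and let $A\subseteq\{0,1\}^d$. Then*
$$\text{(a)}\quad \widetilde E_k(A)\le |A|^{q_k},\qquad\qquad \text{(b)}\quad E_k(A)\le |A|^{p_k}.$$
*Both are equalities for $A=\{0,1\}^d$, so neither exponent can be lowered.*

This contains both main theorems of de Dios Pont, Greenfeld, Ivanisvili and Madrid [4, Theorems 1 and 3], without their restriction $k\le10$ in (b).

### Previous results

- Kane and Tao [5] proved the case $k=2$, where (a) and (b) coincide.
- The paper [4] proves (a) using an inequality of Carlen, Frank, Ivanisvili and Lieb [2]. It proves (b) for $k\le10$ using Descartes' rule of signs and a table of computed signs.
- Kovač [6] proved (b) for all $k$. He uses a second-order differential equation derived from Legendre's on one range of the variable, and Stirling estimates on the remaining range. Finitely many cases are checked by computer.
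- Crmarić, Kovač and Shiraki [3] extended both bounds to real $k\ge1$. Their proof of (b) also rests on a Legendre-type differential equation, together with expansions at the equality points. They describe it as arguably the most elegant proof, "even if still quite nontrivial and partially computer assisted".
- Part (a) also follows from the sharp Young inequality on the cube, found independently in [3] and by Beltran, Ivanisvili, Madrid and Patil [1]. The proof in [1] is computer-free and takes several pages of calculus.

### What is new

The theorem is known, and so is its reduction to two-point inequalities [4, 5], which we reproduce in Section 3. The new contribution is the proof of those inequalities in Section 2, where all the difficulty lies.

One method handles both (a) and (b). It needs no second-order differential equation, no counting of zeros or critical points, no asymptotics and no computer. The only numerical check is $20\le(5/3)^6$, and no result from the cited papers is used. We work with integer $k$, as in [4, 6], and do not recover the extensions in [1, 3].

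## 2. The two-point inequalities

For $x,y\ge0$ define
$$T_k(x,y)=(x+y)^k+2(xy)^{k/2},\qquad S_k(x,y)=\sum_{j=0}^k\binom kj^2x^{k-j}y^j .$$
Both functions are symmetric and homogeneous of degree $k$, with $T_k(1,1)=2^{q_k}$ and $S_k(1,1)=2^{p_k}$. Throughout, $(F,r)$ denotes either $(T_k,\,q_k/k)$ or $(S_k,\,p_k/k)$. In both cases $F(1,1)=2^{rk}$.

**Proposition.** *For every integer $k\ge2$, both choices of $(F,r)$, and all $a,b\ge0$,*
$$F(a^r,b^r)\le(a+b)^{rk}. \tag{1}$$

The two sides of (1) agree when $a=b$. We will show that the right side grows at least as fast as the left as we move away from the diagonal along the hyperbola $ab=1$. The relevant derivative is
$$D=x\,\partial_x-y\,\partial_y .$$
This operator also appears in [1, Section 3], where it reduces an inequality for two functions to the case of equal functions.

**Lemma 1.** *Inequality (1) holds provided that*
$$(DF)(a^r,b^r)\le k(a-b)\qquad\text{whenever } a\ge b>0 \text{ and } a+b=1. \tag{2}$$

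*Proof.* Since $DF$ is homogeneous of degree $k$, (2) gives $(DF)(a^r,b^r)\le k(a-b)(a+b)^{rk-1}$ for all $a\ge b>0$. Hence, for $t\ge0$,
$$\frac{d}{dt}F(e^{rt},e^{-rt})=r\,(DF)(e^{rt},e^{-rt})\le rk\,(e^t-e^{-t})(e^t+e^{-t})^{rk-1}=\frac{d}{dt}(e^t+e^{-t})^{rk}.$$
Integrating from $0$ and using $F(1,1)=2^{rk}$ gives (1) for $(a,b)=(e^t,e^{-t})$. Homogeneity, symmetry and continuity give it for all $a,b\ge0$. ∎

**Lemma 2.** *Let $u\ge v>0$ and $u+v=1$. If $0<c\le1$ or $c\ge2$, then $u^c-v^c\le u-v$.*

*Proof.* The function $u^c-(1-u)^c$ is convex on $[\frac12,1]$, because its second derivative $c(c-1)\big(u^{c-2}-(1-u)^{c-2}\big)$ is nonnegative on $(\frac12,1)$. It agrees with the linear function $2u-1$ at both endpoints. ∎

We now prove the Proposition by verifying (2). For the rest of this section, $a\ge b>0$ and $a+b=1$.

### Proof for $T_k$

Since $D(xy)=0$, we have $DT_k=k(x-y)(x+y)^{k-1}$. Here $r=q_k/k>1$, so $a^r+b^r\le1$. Using $k\ge2$, and then Lemma 2 with $c=2r$, we get
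$$(a^r-b^r)(a^r+b^r)^{k-1}\le a^{2r}-b^{2r}\le a-b .$$
This is (2). ∎

### Proof for $S_k$

We use induction on $k$. The case $k=2$ has just been proved, because $S_2=T_2=x^2+4xy+y^2$. Let $k\ge3$ and $r=p_k/k$. We need two simple facts.

The first is the identity
$$DS_k=k(x-y)\,S_{k-1}, \tag{3}$$
a form of a classical recurrence for Legendre polynomials. To check it, compare the coefficients of $x^{k-j}y^j$:
$$k\left[\binom{k-1}{j}^2-\binom{k-1}{j-1}^2\right]=\binom kj^2\,\frac{(k-j)^2-j^2}{k}=(k-2j)\binom kj^2 .$$

The second is the bound
$$4^{-k}\binom{2k}{k}\le\Big(1-\frac1{2k}\Big)^{2k}\qquad(k\ge3).$$
For $k=3$ this says $20\le(5/3)^6=15625/729$, which is true. As $k$ grows, the left side decreases and the right side increases. Taking logarithms gives $r/2\le\log_2(2-1/k)$. Since $\binom{2k}{k}=2(2-1/k)\binom{2k-2}{k-1}$, it follows that
$$r<2\qquad\text{and}\qquad p_k-p_{k-1}\ge1+\frac r2. \tag{4}$$

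Now put $\lambda=r(k-1)/p_{k-1}$ and $s=a^2+b^2\le1$. By (4),
$$(\lambda-1)\,p_{k-1}=p_k-p_{k-1}-r\ \ge\ 1-\frac r2\ >\ 0. \tag{5}$$
Also $\lambda\le r<2$, because $\binom{2k-2}{k-1}\ge2^{k-1}$. Thus $0<\lambda-1<1$, and Jensen's inequality with weights $a,b$ gives
$$a^\lambda+b^\lambda=a\cdot a^{\lambda-1}+b\cdot b^{\lambda-1}\le s^{\lambda-1}.$$
Applying the induction hypothesis to the pair $(a^\lambda,b^\lambda)$, then this bound, and then (5), we obtain
$$S_{k-1}(a^r,b^r)\le(a^\lambda+b^\lambda)^{p_{k-1}}\le s^{(\lambda-1)p_{k-1}}\le s^{1-r/2}.$$
Finally, Lemma 2 with $c=r/2$, $u=a^2/s$ and $v=b^2/s$ gives
$$(a^r-b^r)\,S_{k-1}(a^r,b^r)\le s\left[\Big(\frac{a^2}{s}\Big)^{r/2}-\Big(\frac{b^2}{s}\Big)^{r/2}\right]\le a^2-b^2=a-b .$$
By (3), this is (2). ∎

## 3. From two points to the cube

This section is the induction on the dimension from [4, 5], arranged to treat both energies at once. Let $(E,F)$ be either $(\widetilde E_k,T_k)$ or $(E_k,S_k)$, with $r$ as before. We must show that $E(A)\le|A|^{rk}$.

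For finite sets $B_1,\dots,B_{2k}\subset\mathbb Z^d$, let $E(B_1,\dots,B_{2k})$ count the solutions of the equations defining $E$ with $a_i\in B_i$ for each $i$.

**Lemma 3.** *For both energies,* $\displaystyle E(B_1,\dots,B_{2k})\le\prod_{i=1}^{2k}E(B_i)^{1/(2k)}$.

*Proof.* For $E_k$, put $f_i(\theta)=\sum_{n\in B_i}e^{2\pi\mathrm i\,n\cdot\theta}$. By orthogonality,
$$E_k(B_1,\dots,B_{2k})=\int_{[0,1]^d}f_1\cdots f_k\,\overline{f_{k+1}\cdots f_{2k}},\qquad E_k(B_i)=\int_{[0,1]^d}|f_i|^{2k}.$$
The claim is therefore Hölder's inequality.

For $\widetilde E_k$, let $\rho_{B,C}(h)$ count the pairs $(b,c)\in B\times C$ with $b-c=h$. By Hölder's inequality,
$$\widetilde E_k(B_1,\dots,B_{2k})=\sum_h\prod_{i=1}^k\rho_{B_{2i-1},B_{2i}}(h)\le\prod_{i=1}^k\Big(\sum_h\rho_{B_{2i-1},B_{2i}}(h)^k\Big)^{1/k}. \tag{6}$$
Let $N_B(w)$ count the tuples $(b_1,\dots,b_k)\in B^k$ with $(b_2-b_1,\dots,b_k-b_1)=w$. The equations $b_1-c_1=\dots=b_k-c_k$ say exactly that $b_i-b_1=c_i-c_1$ for all $i$. Hence
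$$\sum_h\rho_{B,C}(h)^k=\sum_wN_B(w)N_C(w).$$
In particular $\widetilde E_k(B)=\sum_wN_B(w)^2$. By Cauchy–Schwarz, $\sum_h\rho_{B,C}(h)^k\le\widetilde E_k(B)^{1/2}\widetilde E_k(C)^{1/2}$. Substituting this in (6) proves the claim. ∎

*Proof of the Theorem.* We use induction on $d$. If $d=0$, then $E(A)=|A|\in\{0,1\}$. For $d\ge1$, write
$$A=(A_0\times\{0\})\cup(A_1\times\{1\}),\qquad A_0,A_1\subseteq\{0,1\}^{d-1}.$$
Put $x=|A_0|^r$ and $y=|A_1|^r$. By the induction hypothesis, $E(A_0)\le x^k$ and $E(A_1)\le y^k$.

Let $R\subseteq\{0,1\}^{2k}$ be the set of solutions of the defining equations with all entries in $\{0,1\}$, and let $|\varepsilon|$ be the number of ones in $\varepsilon\in R$. Sorting the solutions in $A^{2k}$ by their last coordinates and applying Lemma 3 gives
$$E(A)=\sum_{\varepsilon\in R}E(A_{\varepsilon_1},\dots,A_{\varepsilon_{2k}})\le\sum_{\varepsilon\in R}x^{k-|\varepsilon|/2}\,y^{|\varepsilon|/2},$$
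with the convention $0^0=1$. The last sum equals $F(x,y)$:

- For $\widetilde E_k$, the solutions with common difference $0$ contribute $(x+y)^k$. The two solutions with common difference $\pm1$ contribute $(xy)^{k/2}$ each.
- For $E_k$, the two halves of $\varepsilon$ contain the same number $j$ of ones. There are $\binom kj^2$ such $\varepsilon$, and each contributes $x^{k-j}y^j$.

The Proposition now yields
$$E(A)\le F(|A_0|^r,|A_1|^r)\le(|A_0|+|A_1|)^{rk}=|A|^{rk}.$$

For $A=\{0,1\}^d$ the equations can be solved separately in each coordinate. Thus $E(A)=|R|^d=F(1,1)^d=|A|^{rk}$, which proves sharpness. ∎
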